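\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fx}{\mathfrak{x}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\gr}{gr}

\title{\bf Complete intersections whose tangent cone is an almost complete intersection}
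\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $I$ be a complete intersection ideal of height $c$ in a regular local ring $S$, and assume that its ideal of initial forms needs just $c+1$ generators. For $c=2$, Goto, Heinzer and Kim proved that the tangent cone of $S/I$ is Cohen-Macaulay. We show that this fails in every height $c\ge 3$, and we determine all the possible depths. If $d=\dim S/I$, each of the values $0,1,\dots,d-2,d$ occurs, while $d-1$ never does. The examples exist over every infinite field and can be chosen to have an isolated singularity. They are obtained by linkage from quasi-Gorenstein ideals supported on the special fiber of the extended Rees algebra of $S$.
\end{abstract}

\section*{Introduction}

Let $(S,\n)$ be a regular local ring and let $R=S/I$, with maximal ideal $\m$. The associated graded ring $G=\gr_\m(R)$, which is the coordinate ring of the tangent cone, has the presentation $G=P/I^*$. Here $P=\gr_\n(S)$ is a polynomial ring and $I^*$ is generated by the initial forms of the elements of $I$. It is a classical problem to decide which good properties of $R$ survive in $G$. Even if $I$ is generated by a regular sequence $f_1,\dots,f_c$, the ideal $I^*$ may need many generators and $G$ may have depth zero.

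One expects a better behavior when $I^*$ has few generators. If $\mu(I^*)=c$, then $G$ is a complete intersection. The next case is $\mu(I^*)=c+1$, in which we say that the tangent cone is an \emph{almost complete intersection}. Goto, Heinzer and Kim proved in \cite{GHK1} that, for a complete intersection of height two, the ideal $I^*$ is perfect as soon as it has three generators. They continued the study of height two in \cite{GHK2}, and Mandal and Rossi \cite{MR} recovered most of these results by comparing free resolutions. The Cohen-Macaulay property of almost complete intersection tangent cones is also the subject of Shibuta's paper \cite{Sh}. The problem left by the theorem of Goto, Heinzer and Kim is the following.

\medskip
\emph{Let $I$ be a complete intersection of height $c$ with $\mu(I^*)=c+1$. Is $G$ Cohen-Macaulay?}
\medskip

We know of no earlier answer for $c\geq 3$. Our main result (Theorem \ref{main}) gives a negative answer in every such height and describes the extent of the failure. Fix an infinite field, a height $c\ge 2$ and integers $0\le\tau\le d$. There is a complete intersection of height $c$ and dimension $d$ whose tangent cone is an almost complete intersection of depth $\tau$ if and only if
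$$\tau=d,\qquad\text{or}\qquad c\ge 3\ \text{ and }\ \tau\le d-2 .$$
The list does not grow if one allows all Cohen-Macaulay rings. In particular, the smallest counterexamples are surfaces defined by three equations in five variables. The examples can be taken to be normal with an isolated singularity (Corollary \ref{isolated}). In terms of free resolutions, a single extra generator of $I^*$ can make the resolution of $G$ longer than that of $R$ by any amount other than one (Corollary \ref{resolution}).

The necessity of the conditions is a short consequence of linkage and of the syzygy theorem (Proposition \ref{gap}), and we claim no novelty for it. The substance of the paper is the existence statement.

We work in the extended Rees algebra $\cS=S[\n t,t^{-1}]$, where a filtered complex over $S$ and its associated graded complex over $P$ are two fibers of one graded complex. Unmixed almost complete intersections are linked to quasi-Gorenstein ideals, an idea that goes back to Peskine and Szpiro \cite{PS} and to Kunz \cite{Ku}. Theorem \ref{transfer} and Remark \ref{converse} show that the ideals relevant to our problem are the quasi-Gorenstein ideals of $\cS$ that are generically complete intersections and contain a power of $t^{-1}$. Quasi-Gorenstein ideals of $\cS$ at the opposite extreme, those modulo which $t^{-1}$ is regular, were studied by Heinzer, Kim and Ulrich \cite{HKU} and by Y.~Kim \cite{Ki}.

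In height three the required ideals are built in Section 2. As in the work of Evans and Griffith \cite{EG1}, we prescribe local cohomology by means of a Bourbaki sequence. General sections of high degree are of no use here, because the resulting ideal would not contain a power of $t^{-1}$. We use instead a Koszul syzygy module with very unbalanced degrees, and sections whose degrees interlace with those of its generators.

In higher height there is also a direct construction by lifting syzygies (Proposition \ref{explicit}). Applied to the seven-vertex torus, it gives a counterexample that can be recognized from its Hilbert series alone (Example \ref{torus}).

\section{Preliminaries on tangent cones}

Throughout, $(S,\n)$ is a regular local ring of dimension $n$ and $P=\gr_\n(S)$. For a proper ideal $I$ of height $c$ we put $R=S/I$, $G=P/I^*$ and $d=n-c$. We write $f^*$ for the initial form of $f$, and $\mu(\ )$ for the minimal number of generators.

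Elements $g_1,\dots,g_r$ of $I$ are a \emph{standard basis} if $I^*=(g_1^*,\dots,g_r^*)$. Filter $S^r$ by giving the $i$-th basis vector the order of $g_i$. A homogeneous syzygy of $g_1^*,\dots,g_r^*$ is said to \emph{lift} if it is the initial form of a syzygy of $g_1,\dots,g_r$. The following criterion is due to Robbiano and Valla \cite{RoV}; see also \cite[Theorem 2.9]{Sh} and \cite[Theorem 1.7]{RS}.

\begin{theorem}\label{lift}
A system of generators $g_1,\dots,g_r$ of $I$ is a standard basis if and only if the syzygy module of $g_1^*,\dots,g_r^*$ is generated by homogeneous syzygies that lift.
\end{theorem}

Let $\cS=S[\n t,t^{-1}]$, graded by $\deg t=1$, and set
$$s=t^{-1},\qquad \fx=(\n t)\cS,\qquad \M=\fx+(s).$$
Then $\cS/(s)=P$ and $\cS_s=S[t,t^{-1}]$. The ring $\cS$ is regular of dimension $n+1$, and $\fx$ is a prime of height $n$. The maximal ideal $\M$ contains every proper homogeneous ideal, so depth, projective dimension and $\mu$ of graded modules are computed at $\M$ (see \cite[Section 1.5]{BH}). A homogeneous element outside $\fx$ is the product of a unit and a power of $s$. Hence
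\begin{equation}\label{power}
\text{a homogeneous ideal not contained in $\fx$ contains a power of $s$.}
\end{equation}

\begin{remark}\label{dictionary}
To $I$ we attach the homogeneous ideal $\cI=I\cS_s\cap\cS=\bigoplus_j (I\cap\n^j)t^j$. The proper homogeneous ideals obtained in this way are exactly those for which $s$ is regular on $\cS/\cI$. One has $\cS/(\cI,s)=G$, so that
$$\mu(\cI)=\mu(I^*),\qquad \depth \cS/\cI=\depth G+1 .$$
The associated primes of $\cI$ are the primes $\p\cS_s\cap\cS$, with $\p$ associated to $I$. Thus $I$ and $\cI$ have the same height, and one is unmixed if and only if the other is.
\end{remark}

We recall the basic facts on linkage from \cite{PS}. Let $\cF\subseteq\cJ$ be ideals of height $c$ in a regular ring $T$. Assume that $\cF$ is generated by a regular sequence and that $\cJ$ is unmixed, and let $\cI=\cF:\cJ$. Then
\begin{equation}\label{link}
\cF:\cI=\cJ,\qquad \cI/\cF\simeq\Ext^c_T(T/\cJ,T).
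\end{equation}
The associated primes of $\cI$ are the minimal primes $\p$ of $\cF$ such that $\cJ_\p\ne\cF_\p$. If $T/\cJ$ is Cohen-Macaulay, so is $T/\cI$.

\begin{definition}
An unmixed ideal $\cJ$ of height $c$ in $T$ is \emph{quasi-Gorenstein} if $\Ext^c_T(T/\cJ,T)$ is cyclic. It is \emph{generically a complete intersection} if $\cJ_\p$ is generated by $c$ elements for every minimal prime $\p$ of $\cJ$.
\end{definition}

\begin{proposition}\label{gap}
Assume that $R$ is Cohen-Macaulay and $\mu(I^*)=c+1$. Then $\depth G\ne d-1$. If moreover $c=2$ and $S$ contains a field, then $G$ is Cohen-Macaulay.
\end{proposition}

\begin{proof}
We work in the regular local ring $T=\cS_\M$, in which $\cI$ is unmixed of height $c$ and has $c+1$ generators. By prime avoidance we may assume that the first $c$ of them form a regular sequence. Let $\cF$ be the ideal they generate and let $\cJ=\cF:\cI$. There is an exact sequence
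$$0\to T/\cJ\to T/\cF\to T/\cI\to 0 .$$
If $\depth G=d-1$, then $\depth T/\cI=\dim T/\cI-1$, and the sequence shows that $T/\cJ$ is Cohen-Macaulay. Since $\cI=\cF:\cJ$, the ring $T/\cI$ is Cohen-Macaulay too, a contradiction.

Let $c=2$ and let $Z$ be the syzygy module of the three generators of $\cI$. It is free at the primes of height at most two. Since $\cI$ is unmixed, it has depth at least three at all other primes. So $Z$ is a third syzygy of rank two, and it is free by the syzygy theorem \cite{EG2}. Hence $\cI$ is perfect.
\end{proof}

\begin{remark}\label{adjoin}
Let $S'=S[z]_{(\n,z)}$. The tangent cone of $S'/IS'$ is $G[z]$, and that of $S'/(I,z^2)$ is $G[z]/(z^2)$. The first operation raises $d$ and $\depth G$ by one and preserves $c$. The second raises $c$ by one and preserves $d$ and $\depth G$. Both preserve complete intersections and the number $\mu(I^*)-c$.
\end{remark}

\begin{example}\label{small}
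In two variables, let $I=(y_1^2,\ y_1y_2+y_2^3)$. It contains
$$y_2^5=y_2\cdot y_1^2+(y_2^2-y_1)(y_1y_2+y_2^3).$$
Comparing colengths, both equal to $6$, we get $I^*=(y_1^2,y_1y_2,y_2^5)$. By Remark \ref{adjoin}, for all $c\ge 2$ and $d\ge 0$ there is a complete intersection with $\mu(I^*)=c+1$ and $G$ Cohen-Macaulay.
\end{example}

From now on $k$ is an infinite field and $S=k[y_1,\dots,y_n]_{(y_1,\dots,y_n)}$. Put $x_i=y_it$. Then $\cS$ is a localization of the polynomial ring $k[s,x_1,\dots,x_n]$, with $\deg s=-1$ and $\deg x_i=1$. In particular it is factorial. We identify $P$ with the subring $k[x_1,\dots,x_n]$.

\begin{remark}\label{general}
Let $H$ be a graded $\cS$-module generated by homogeneous elements $h_1,\dots,h_r$, and let $\delta>\max_i\deg h_i$. The finite-dimensional space $V=\sum_i P_{\delta-\deg h_i}h_i$ lies in $(\fx H)_\delta$, and it generates $H_\p$ for every prime $\p\not\supseteq\fx$. Given finitely many such primes, and proper submodules of the corresponding $H_\p$, some element of $V$ therefore avoids all these submodules. Indeed, $V$ is not a finite union of proper subspaces.
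\end{remark}

\section{Quasi-Gorenstein ideals supported on the special fiber}

In this section $n\ge 5$. Our aim is to construct a quasi-Gorenstein ideal of height three in $\cS$ that contains a power of $s$, is generically a complete intersection, and is not perfect. We start with a dimension count for matrices of staircase shape.

\begin{lemma}\label{ladder}
Let $V_1\subseteq\dots\subseteq V_N$ be finite-dimensional vector spaces over an algebraically closed field. Let $X_j\subseteq V_1\times\dots\times V_N$ be the set of tuples that span a space of dimension at most $N-j$.
\begin{enumerate}
\item If $\dim V_i\ge i$ for all $i$, then $X_1$ has codimension at least $1$ and $X_2$ has codimension at least $3$.
\item If $\dim V_i\ge i-1$ for all $i$, then $X_2$ has codimension at least $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call $i$ a \emph{failure} of $(u_1,\dots,u_N)$ if $u_i$ lies in the span of $u_1,\dots,u_{i-1}$. Then $X_j$ consists of the tuples with at least $j$ failures. Fix $u_1,\dots,u_{i-1}$ with exactly $\ell$ failures. Their span is a subspace of $V_i$ of dimension $i-1-\ell$, so a failure at $i$ imposes $\dim V_i-i+1+\ell$ independent linear conditions on $u_i$. In case 1, the first failure imposes at least one condition and the second at least two. In case 2, the second failure imposes at least one. Now stratify $X_j$ by the positions of the first $j$ failures.
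\end{proof}

\begin{proposition}\label{two}
There is a homogeneous unmixed ideal $\fa\subset\cS$ of height two, containing a power of $s$, such that $B=\cS/\fa$ and $\omega=\Ext^2_\cS(B,\cS)$ have the following properties.
\begin{enumerate}
\item $B_\p$ is Cohen-Macaulay for every prime $\p\ne\M$ containing $\fa$, and $\fa_\p$ is generated by two elements if $\p$ has height at most three.
\item $\depth B=2$, $\ \depth\omega\ge 3$ and $\Ext^3_\cS(B,\cS)=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $v_0=s$ and $v_i=x_i^{3^i}$ for $1\le i\le n$. This is a homogeneous regular sequence generating an $\M$-primary ideal. Let $(K_\bullet,\partial)$ be its Koszul complex and let $E=\partial(K_3)\subseteq K_2$. The module $E$ is generated by the elements $\epsilon_{abc}=\partial(e_a\wedge e_b\wedge e_c)$, of degree $\deg v_a+\deg v_b+\deg v_c$. Its rank is $N+1$, where $N=\binom n2-1$.

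Where $v_j$ is invertible, the $N+1$ elements $\epsilon_{jbc}$ with $b<c$ and $b,c\ne j$ form a basis of $E$. So $E$ is locally free away from $\M$. Since $E$ is a third syzygy of $\cS/(v_0,\dots,v_n)$ and $n+1\geq 6$, we have
\begin{equation}\label{E}
\pd E=n-2\ge 3,\qquad \Ext^1_\cS(E,\cS)=\Ext^2_\cS(E,\cS)=0 .
\end{equation}
Moreover, $E^\vee=\Hom_\cS(E,\cS)$ has the free resolution
$$0\to K_0^\vee\to K_1^\vee\to K_2^\vee\to E^\vee\to 0 .$$

The sums $3^b+3^c$ with $1\le b<c\le n$ are distinct. List them as $\sigma_0<\sigma_1<\dots<\sigma_N$, and let $\pi_i=\{b,c\}$ be the pair with sum $\sigma_i$. For $1\le i\le N$ put $\delta_i=\sigma_i-1$. Let $W_i\subseteq E_{\delta_i}$ be the $k$-span of the elements $u\,\epsilon_{abc}$ of degree $\delta_i$, where $u$ is a monomial in $x_1,\dots,x_n$. Choose a general element
$$\phi=(\phi_1,\dots,\phi_N)\in W_1\times\dots\times W_N,$$
and let $C$ be the cokernel of the map $L=\bigoplus_i\cS(-\delta_i)\to E$ defined by $\phi$. For a prime $\p\ne\M$ we have
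$$\mu(C_\p)=N+1-\operatorname{rank}\phi(\p),$$
where $\phi(\p)$ is the induced map over the residue field of $\p$. We estimate this rank, first away from the hyperplane $s=0$ and then on it.

\smallskip
\emph{Step 1. If $s\notin\p$, then $\phi(\p)$ has rank $N$.}

The space $W_i$ contains $\epsilon_{0bc}$ for $\{b,c\}=\pi_i$, and these elements are part of a basis of $E_\fx$. Hence $\phi(\fx)$ has rank $N$ for general $\phi$. The homogeneous Fitting ideal $\operatorname{Fitt}_1(C)$ is then not contained in $\fx$. By \eqref{power} it contains a power of $s$, which proves the claim.

\smallskip
\emph{Step 2. The map $\phi(\p)$ has rank $N$ for $\p=(s)$, and rank at least $N-1$ for every prime $\p\ni s$ of height at most three.}

We may extend scalars to $\bar k$, because a nonempty open subset of affine space over $\bar k$ has $k$-points. Let $\xi\ne 0$ be a point of $\mathbb A^n=\operatorname{Spec}\cS/(s)$, and let $V_i(\xi)$ be the image of $W_i$ in the fiber $E(\xi)$. It is spanned by the images of the $\epsilon_{abc}$ of degree at most $\delta_i$. In particular $V_1(\xi)\subseteq\dots\subseteq V_N(\xi)$.

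Assume $\xi_j\ne 0$. To a pair $\pi_\ell$ we attach a basis vector of $E(\xi)$ as follows.
\begin{itemize}
\item If $\pi_\ell=\{j,c\}$, we take $\epsilon_{j0c}$, of degree $\sigma_\ell-1$.
\item If $\pi_\ell=\{b,c\}$ does not contain $j$, we take $\epsilon_{jbc}$, of degree $\sigma_\ell+3^j$.
\end{itemize}
Distinct pairs give distinct basis vectors. Among the $i+1$ vectors attached to $\pi_0,\dots,\pi_i$, those of degree greater than $\delta_i$ come from pairs that avoid $j$ and whose sum lies in the interval $[\sigma_i-3^j,\sigma_i]$.

Two such pairs have the same members greater than $j$. Indeed, these members contribute a multiple of $3^{j+1}$ to the sum, while the members smaller than $j$ contribute less than $3^j$. Once the members greater than $j$ are fixed, there is at most one pair avoiding $j$ if $j\le 2$, and there are at most two if $j=3$. Therefore, for all $i$,
$$\dim V_i(\xi)\ge i\ \text{ if }(\xi_1,\xi_2)\ne(0,0),\qquad \dim V_i(\xi)\ge i-1\ \text{ if }\xi_3\ne 0 .$$

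Apply Lemma \ref{ladder} at each $\xi$ and count dimensions in the set of pairs $(\xi,\phi)$. For general $\phi$ we obtain the following. In the open set $(x_1,x_2)\ne(0,0)$, the rank is at most $N-1$ only in codimension at least one, and at most $N-2$ only in codimension at least three. In the set $x_1=x_2=0$, $x_3\ne 0$, the rank is at most $N-2$ only on a proper closed subset, which has codimension at least three in $\mathbb A^n$. The remaining set $x_1=x_2=x_3=0$ has codimension three. A prime $\p\ni s$ of height at most three has codimension at most two in $\mathbb A^n$, so the claim follows.

\smallskip
\emph{Step 3. The ideal $\fa$.}

By Steps 1 and 2, the sequence $0\to L\to E\to C\to 0$ is exact, $C$ is free of rank one at the primes of height at most one, and $\mu(C_\p)\le 2$ at the primes of height at most three. For $\p\ne\M$ we have $\pd C_\p\le 1$. By \eqref{E} we have $\pd C=n-2$, so that $\depth C=3$. It follows that no nonzero prime is associated to $C$.

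Since $\cS$ is factorial and $C$ is not free, $C$ is isomorphic up to a shift to a proper homogeneous ideal $\fa$ of height at least two. We have $\pd B=n-1$, that is, $\depth B=2$. At a prime $\p\ne\M$ containing $\fa$ we have $\pd B_\p\le 2$, so $\fa_\p$ is perfect of height two. Thus $\fa$ is unmixed of height two and property 1 holds. By Step 1 the ideal $\fa_\fx$ is principal, hence it is the unit ideal. So $\fa$ contains a power of $s$ by \eqref{power}.

By \eqref{E}, $\Ext^3_\cS(B,\cS)\simeq\Ext^2_\cS(E,\cS)=0$, and up to shifts there is an exact sequence
$$0\to\cS\to E^\vee\to L^\vee\to\omega\to 0 .$$
As $\pd E^\vee\le 2$, we get $\pd\omega\le 3$. Hence $\depth\omega\ge n-2\ge 3$.
\end{proof}

We now cut $B$ by a canonical ideal. In the Cohen-Macaulay case this is the standard way of producing Gorenstein ideals.

\begin{theorem}\label{three}
For every $n\ge 5$ there is a homogeneous quasi-Gorenstein ideal $\cJ\subset\cS$ of height three that contains a power of $s$, is generically a complete intersection, and satisfies $\depth\cS/\cJ=2$.
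\end{theorem}

\begin{proof}
Let $\fa$, $B$ and $\omega$ be as in Proposition \ref{two}. At each minimal prime $\p$ of $\fa$ the ring $B_\p$ is Gorenstein, so $\omega_\p\simeq B_\p$. By Remark \ref{general}, applied to $\Hom_B(\omega,B)$, there is a homogeneous map $\iota:\omega\to B$ that has image in $\fx B$ and is an isomorphism at all these primes. They are the only associated primes of $\omega$, so $\iota$ is injective.

Write $\iota(\omega)=\cJ/\fa$ and $A=\cS/\cJ$. The ideal $\cJ$ contains a power of $s$ because $\fa$ does. Up to a shift we have an exact sequence
\begin{equation}\label{A}
0\to\omega\to B\to A\to 0 .
\end{equation}
Since $\depth B=2$ and $\depth\omega\ge 3$, it gives $\depth A=2$.

Let $\p\ne\M$ be a prime containing $\cJ$. Then $B_\p$ is Cohen-Macaulay, and $A_\p$ is its quotient by a proper canonical ideal. By \cite[Proposition 3.3.18]{BH}, $A_\p$ is Gorenstein of dimension $\dim B_\p-1$. As $\M$ is not associated to $A$, the ideal $\cJ$ is unmixed of height three. If $\p$ has height three, then $\fa_\p$ is a complete intersection and $\omega_\p$ is cyclic. So $\cJ_\p$ has three generators.

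It remains to see that $\Ext^3_\cS(A,\cS)$ is cyclic. By \eqref{A} and the vanishing of $\Ext^3_\cS(B,\cS)$, it is a quotient of $B'=\Ext^2_\cS(\omega,\cS)$. The biduality map $B\to B'$ is an isomorphism away from $\M$, where $B$ is Cohen-Macaulay. The module $B'$ has positive depth, because it is isomorphic to $\Hom(\omega,\cS/\mathfrak c)$ for a complete intersection $\mathfrak c\subseteq\fa$ of height two. Since $\depth B=2$, the kernel and the cokernel of $B\to B'$ vanish. Hence $B'$ is cyclic.
\end{proof}

\section{The depth of the tangent cone}

We first turn the ideals of Section 2 into complete intersections of $S$. We then prove the main result and give some applications.

\begin{theorem}\label{transfer}
Let $\cJ\subset\cS$ be a homogeneous ideal of height $c<n$. Assume that
\begin{enumerate}
\item $\cJ$ is quasi-Gorenstein and generically a complete intersection;
\item $\cJ$ contains a power of $s$;
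\item $\cS/\cJ$ is not Cohen-Macaulay.
\end{enumerate}
Then there is a complete intersection ideal $I\subseteq\n^2$ of height $c$ such that $\mu(I^*)=c+1$ and $\depth G=\depth\cS/\cJ-2$.
\end{theorem}

\begin{proof}
No prime of height at most $c$ contains $\fx$. By Remark \ref{general} we can therefore choose successively $F_1,\dots,F_c\in\cJ$, homogeneous of a common degree $\delta\ge 2$, so that for each $i$:
\begin{itemize}
\item[(a)] $F_i$ lies in no minimal prime of $(F_1,\dots,F_{i-1})$;
\item[(b)] $F_i$ lies in no minimal prime of $(s,F_1,\dots,F_{i-1})$ that has height $i$ and does not contain $\cJ$;
\item[(c)] for each minimal prime $\p$ of $\cJ$, the images of $F_1,\dots,F_i$ in the $c$-dimensional vector space $\cJ_\p/\p\cJ_\p$ are linearly independent.
\end{itemize}
By (a), the ideal $\cF=(F_1,\dots,F_c)$ is a complete intersection of height $c$. By (b) and induction on $i$, a prime that contains $(s,F_1,\dots,F_i)$ but not $\cJ$ has height at least $i+1$. By (c), $\cF_\p=\cJ_\p$ at the minimal primes of $\cJ$.

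Let $\cI=\cF:\cJ$. By \eqref{link}, the module $\cI/\cF$ is cyclic with annihilator $\cJ$. So $\mu(\cI)\le c+1$, and up to a shift there is an exact sequence
$$0\to\cS/\cJ\to\cS/\cF\to\cS/\cI\to 0 .$$
The middle term is Cohen-Macaulay, and the left term has the same dimension and smaller depth. Hence $\cI$ is proper and $\depth\cS/\cI=\depth\cS/\cJ-1$.

An associated prime of $\cI$ has height $c$, contains $\cF$, and does not contain $\cJ$. By (b) it does not contain $s$. Thus $s$ is regular on $\cS/\cI$, and by Remark \ref{dictionary} the ideal $\cI$ is attached to an ideal $I\subset S$ of height $c$.

Since $\cJ$ contains a power of $s$, we have $\cI_s=\cF_s$. Writing $F_i=f_it^\delta$ with $f_i\in\n^\delta$, we get $I=(f_1,\dots,f_c)$. So $I$ is a complete intersection contained in $\n^2$. Remark \ref{dictionary} also gives $\mu(I^*)\le c+1$ and
$$\depth G=\depth\cS/\cJ-2<d .$$
In particular $G$ is not a complete intersection, and $\mu(I^*)=c+1$.
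\end{proof}

\begin{remark}\label{converse}
Conversely, every counterexample comes from an ideal of this kind. Let $I$ be a complete intersection with $\mu(I^*)=c+1$ and $G$ not Cohen-Macaulay. Take $c+1$ homogeneous generators of $\cI$. By Nakayama's lemma, some $c$ of them generate an ideal $\cF$ with $\cF_s=\cI_s$. Since $(\cI,s)$ has height $c+1$ and is generated over $(\cF,s)$ by one element, $\cF$ has height $c$.

The ideal $\cJ=\cF:\cI$ contains a power of $s$, and it is quasi-Gorenstein by \eqref{link}. Its minimal primes contain $s$ and have height $c$, so they do not contain $\cI$. Hence $\cJ$ agrees with $\cF$ at these primes. Finally, $\cJ$ is not perfect because its link $\cI$ is not.
\end{remark}

\begin{theorem}\label{main}
Let $k$ be an infinite field, let $c\ge 2$ and $0\le\tau\le d$ be integers, and let $S=k[y_1,\dots,y_{c+d}]_{(y_1,\dots,y_{c+d})}$. The following facts are equivalent:
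\begin{itemize}
\item[i)] there is a complete intersection ideal $I\subseteq\n^2$ of height $c$ with $\mu(I^*)=c+1$ and $\depth G=\tau$;
\item[ii)] there is a perfect ideal $I\subseteq\n^2$ of height $c$ with $\mu(I^*)=c+1$ and $\depth G=\tau$;
\item[iii)] either $\tau=d$, or $c\ge 3$ and $\tau\le d-2$.
\end{itemize}
\end{theorem}

\begin{proof}
Clearly i) implies ii), and ii) implies iii) by Proposition \ref{gap}. Assume iii). The case $\tau=d$ is Example \ref{small}.

Let $c\ge 3$ and $\tau\le d-2$, and put $n=d-\tau+3\ge 5$. The ideal $\cJ$ of Theorem \ref{three} has $\dim\cS/\cJ=n-2\ge 3$ and $\depth \cS/\cJ=2$, so it satisfies the assumptions of Theorem \ref{transfer}. We obtain a complete intersection of height three and dimension $d-\tau$ whose ideal of initial forms has four generators and whose tangent cone has depth zero. Now apply the first operation of Remark \ref{adjoin} $\tau$ times, and the second one $c-3$ times.
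\end{proof}

By the Auslander-Buchsbaum formula, the theorem can be read as a statement on free resolutions.

\begin{corollary}\label{resolution}
Let $c\ge 3$ and $\ell\ge 0$. There is a complete intersection ideal $I$ of height $c$ with
$$\mu(I^*)=\mu(I)+1\qquad\text{and}\qquad \pd_P G=\pd_S R+\ell$$
if and only if $\ell\ne 1$.
\end{corollary}

The failure of the Cohen-Macaulay property is not due to bad singularities of $R$ away from the closed point.

\begin{corollary}\label{isolated}
In Theorem \ref{main} i), the ring $R$ can be chosen to have an isolated singularity. If $d\ge 2$, it is then a normal domain.
\end{corollary}

\begin{proof}
Let $I=(f_1,\dots,f_c)$, where the $f_i$ are polynomials. By a theorem of Srinivas and Trivedi \cite{ST}, for large $e$ and arbitrary $q_i\in\n^e$, the quotient by $I'=(f_1+q_1,\dots,f_c+q_c)$ has the same Hilbert function as $R$. Expressing a standard basis of $I$ in terms of the $f_i$, we see that $I^*\subseteq I'^*$ for large $e$. Hence $I'^*=I^*$.

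Take each $q_i$ to be a general sum of forms of degrees $e$ and $e+1$. At a point $\xi\ne 0$ of $\mathbb A^{c+d}$, such sums have arbitrary value and differential. The condition that all $f_i+q_i$ vanish at $\xi$ with dependent differentials thus has codimension $c+(d+1)$, which exceeds $\dim\mathbb A^{c+d}$. So $I'$ defines a scheme that is smooth away from the origin. The last assertion follows from Serre's criterion.
\end{proof}

When the quasi-Gorenstein ideal comes from $P$ itself, the equations and a standard basis can be written down directly. In the next statement we identify $P$ with $k[y_1,\dots,y_n]\subset S$, and $H_A(z)$ denotes the Hilbert series of $A$.

\begin{proposition}\label{explicit}
Let $J\subset P$ be a homogeneous ideal of height $c-1<n$, generated in degrees at most $D$ and generically a complete intersection. Assume that $A=P/J$ has canonical module $A(a)$, and put $\rho=cD-n-a$. Then there are forms $p_1,\dots,p_c\in J_D$ and $q_1,\dots,q_c\in P_{D+1}$ such that $I=(p_1+q_1,\dots,p_c+q_c)$ is a complete intersection of height $c$ and $I^*=(p_1,\dots,p_c,g)$, with $g$ of degree $\rho+1$. Moreover
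$$H_G(z)=\frac{(1-z^D)^c}{(1-z)^n}+z^{\rho}(1-z)H_A(z).$$
\end{proposition}

\begin{proof}
Choose a regular sequence $p_1,\dots,p_{c-1}$ in $J_D$ that generates $J$ at its minimal primes. Then choose $p_c\in J_D$ outside the other minimal primes of this sequence. The ideal $(p)=(p_1,\dots,p_c)$ has height $c-1$, and $J/(p)$ is supported in height at least $c$. So the Koszul homology $H_i(p)$ vanishes for $i\ge 2$, and by \cite[Theorem 1.6.16]{BH}
$$H_1(p)\simeq\Ext_P^{c-1}(P/(p),P)(-cD)\simeq\Ext_P^{c-1}(A,P)(-cD)\simeq A(-\rho).$$
Let $\sigma=(\sigma_1,\dots,\sigma_c)$ be a homogeneous syzygy of the $p_i$ that generates $H_1(p)$.

At a minimal prime $\p$ of $J$ one of the $p_i$ is redundant, while the Koszul syzygies have entries in $\p$. Hence some $\sigma_i$ lies outside $\p$. For general $q_i\in P_{D+1}$, the form $g=\sum_i\sigma_iq_i$ is therefore regular on $A$, and $(p,g)$ has height $c$. Put $f_i=p_i+q_i$. Then $g=\sum_i\sigma_if_i\in I$.

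We show that $f_1,\dots,f_c,g$ is a standard basis. Let $b\in J$ be homogeneous. Since $b\sigma$ is a Koszul boundary, there is an alternating matrix $(u_{ij})$ of forms with $b\sigma_i=\sum_ju_{ij}p_j$. Setting $r_j=\sum_iu_{ij}q_i$, we get $bg=\sum_jr_jp_j$. Together with the regularity of $g$ on $A$, this shows that $(p):g=J$. Consequently the syzygies of $p_1,\dots,p_c,g$ are generated by the Koszul syzygies of the $p_i$, by $(\sigma,0)$, and by the vectors $(r_1,\dots,r_c,-b)$.

The Koszul syzygies lift to those of the $f_i$, and $(\sigma,0)$ lifts to $(\sigma,-1)$. Finally, $\sum_jr_jq_j=\sum_{i,j}u_{ij}q_iq_j=0$, so $(r_1,\dots,r_c,-b)$ is itself a syzygy of $f_1,\dots,f_c,g$. By Theorem \ref{lift} we have $I^*=(p,g)$, and so $I$ has height $c$.

The Koszul complex gives
$$H_{P/(p)}(z)=\frac{(1-z^D)^c}{(1-z)^n}+z^\rho H_A(z).$$
The formula for $H_G(z)$ now follows from the exact sequence $0\to A(-\rho-1)\to P/(p)\to G\to 0$.
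\end{proof}

\begin{example}\label{torus}
Let $\Delta$ be the triangulation of the torus with vertex set $\mathbb Z/7$ and triangles $\{i,i+1,i+3\}$ and $\{i,i+2,i+3\}$. Its Stanley-Reisner ideal $J$ is a radical ideal of height $4$ in $7$ variables, generated by $21$ cubic monomials. Since $\Delta$ is a connected orientable manifold, $A=P/J$ is its own canonical module, with $a=0$ (see \cite{Gr}). From the face numbers $7,21,14$ we find
$$H_A(z)=\frac{1+4z+10z^2-z^3}{(1-z)^3}.$$
Proposition \ref{explicit}, with $c=5$ and $D=3$, gives a two-dimensional complete intersection for which $I^*$ is generated by five cubics and one form of degree $9$. Its Hilbert series is
$$H_G(z)=\frac{(1+z+z^2)^5+z^8(1+4z+10z^2-z^3)}{(1-z)^2}.$$
The coefficient of $z^{11}$ in the numerator is $-1$. Hence $G$ is not Cohen-Macaulay and $\mu(I^*)=6$. By Proposition \ref{gap}, $\depth G=0$.
\end{example}

\end{document}
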